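\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega_\epsilon}
\newcommand{\Cy}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Lin}{\mathcal L}

\begin{document}

\title[Blowing-up solutions on pierced domains]{A short construction of
blowing-up solutions to the mean field equation with variable intensities
on pierced domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

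\begin{abstract}
Esposito, Figueroa and Pistoia proved that the mean field equation with
variable intensities, on a planar domain with $m$ small holes of suitable
radii, has solutions blowing up positively at $m_1$ of the holes and
negatively at the others. We give a short and self-contained proof. The
problem is written as a compact perturbation of a fixed problem on $m$
cylinders and is solved by Schauder's theorem. No asymptotic expansion and
no uniform estimate for a linearized operator on the pierced domain is
needed. The proof applies to all radii whose logarithms have the right
ratios.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Onsager's statistical theory of point vortices \cite{On} leads to
elliptic equations with nonlocal exponential nonlinearities for the stream
function of a planar flow, see \cite{CLMP,SS}. For two species of vortices,
with intensities $1$ and $-\tau<0$, in a region $D\subset\R^2$, one is led to
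\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=\la_1\dfrac{V_1e^{u}}{\int_{D}V_1e^{u}\,dx}
-\la_2\tau\dfrac{V_2e^{-\tau u}}{\int_{D}V_2e^{-\tau u}\,dx}&\text{in }D,\\[3mm]
u=0&\text{on }\partial D,
\end{array}\right.
\end{equation}
where $\la_1,\la_2\ge0$ and $V_1,V_2$ are positive potentials.

\medskip\noindent The case $\la_2=0$ is the classical mean field equation. It
can be solved by minimization if $\la_1<8\pi$, whereas for larger $\la_1$ the
shape of $D$ matters. The degree formula of Chen and Lin \cite{CL} gives a
solution if $D$ is multiply connected and $\la_1\notin8\pi\N$. For two
species, Pistoia and Ricciardi \cite{PR1,PR2} constructed concentrating
solutions for parameters near certain special values.

\medskip\noindent A small hole allows concentration for general values of the
parameters. This was shown by Ould Ahmedou and Pistoia \cite{OP} for one
species and one hole. Esposito, Figueroa and Pistoia \cite{EFP} then treated
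\eqref{P} in
$$D=\Oe:=\Om\setminus\bigcup_{i=1}^m\overline{B(\xi_i,\e_i)},\qquad
\e=(\e_1,\dots,\e_m),$$
where $\Om\subset\R^2$ is a bounded domain and $\xi_1,\dots,\xi_m\in\Om$ are
distinct. Given $m_1\in\{0,\dots,m\}$, put $I_1=\{1,\dots,m_1\}$ and
$I_2=\{m_1+1,\dots,m\}$. Their assumption is
\begin{equation}\label{H}
\la_1=4\pi\sum_{i\in I_1}\al_i,\qquad
\la_2\tau^2=4\pi\sum_{i\in I_2}\al_i,\qquad \al_i>2,\quad\al_i\notin2\N,
\end{equation}
an empty sum being zero. Under \eqref{H} they find radii tending to zero and
solutions blowing up positively at $\xi_i$, $i\in I_1$, and negatively at
$\xi_i$, $i\in I_2$ \cite[Theorem 1.1]{EFP}. They expand an approximate
solution up to a power of the radii, prove by a long contradiction argument
that the linearized operator on $\Oe$ has an inverse of logarithmic size, and
apply the contraction principle. Figueroa \cite{F1,F2} used the same scheme
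for sinh-Poisson equations and for bubble towers. We know of no other proof
of this theorem.

\medskip\noindent Our purpose is to show that these quantitative steps can be
avoided. We assume only that $V_1,V_2$ are positive, bounded and continuous
in $\Om$, and we set
$$(s_i,K_i)=(1,V_1)\ \text{ for }i\in I_1,\qquad
(s_i,K_i)=(-\tau,V_2)\ \text{ for }i\in I_2 .$$

\begin{theorem}\label{main}
Assume \eqref{H}, and let $\e_1,\dots,\e_m\to0$ in such a way that
\begin{equation}\label{radii}
\frac{(\al_i-2)\log\e_i}{(\al_j-2)\log\e_j}\to1
\qquad\text{whenever $i,j\in I_1$ or $i,j\in I_2$.}
\end{equation}
Then, for $\e$ small, \eqref{P} has a solution
$u_\e\in H^1_0(\Oe)\cap L^\infty(\Oe)$ in $D=\Oe$ with the following
properties.
\begin{itemize}
\item[(i)] It blows up positively at $\xi_1,\dots,\xi_{m_1}$ and negatively
at $\xi_{m_1+1},\dots,\xi_m$. That is, for every small $r>0$, $u_\e$ is
uniformly bounded in $\Oe\setminus\bigcup_iB(\xi_i,r)$, while
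$$\sup_{\Oe\cap B(\xi_i,r)}s_iu_\e\to+\infty,\qquad
\inf_{\Oe\cap B(\xi_i,r)}s_iu_\e\ge-C\qquad(i=1,\dots,m).$$
\item[(ii)] In the sense of measures, with $\boldsymbol\de_\xi$ the Dirac
mass at $\xi$,
$$\frac{\la_1V_1e^{u_\e}}{\int_{\Oe}V_1e^{u_\e}}\rightharpoonup
4\pi\sum_{i\in I_1}\al_i\boldsymbol\de_{\xi_i},\qquad
\frac{\la_2\tau^2V_2e^{-\tau u_\e}}{\int_{\Oe}V_2e^{-\tau u_\e}}
\rightharpoonup4\pi\sum_{i\in I_2}\al_i\boldsymbol\de_{\xi_i}.$$
\item[(iii)] If $\Om$ is smooth and $G$ is its Dirichlet Green function, then
$u_\e\to2\pi\sum_{i}s_i^{-1}(\al_i+2)G(\cdot,\xi_i)$ locally uniformly in
$\overline\Om\setminus\{\xi_1,\dots,\xi_m\}$.
\end{itemize}
\end{theorem}

\noindent For smooth data $u_\e$ is a classical solution, by elliptic
regularity. The radii in \cite{EFP} are particular constant multiples of
$\varepsilon^{2/(\al_i-2)}$, with $\varepsilon\to0$. They satisfy
\eqref{radii}, so Theorem \ref{main} contains \cite[Theorem 1.1]{EFP}. The
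method of \cite{EFP} also yields a rate for the remainder term, which is not
part of that theorem and is not recovered here.

\medskip\noindent The proof goes as follows. We take as unknowns the vortex
densities, one for each hole, written on a cylinder through
$x=\xi_i+\de_ie^t(\cos\theta,\sin\theta)$. The scale $\de_i$ is not fixed in
advance. It is a power of $\e_i$, with an exponent depending on the unknowns,
chosen so that the potential of the densities is \emph{bounded} on
$\partial\Oe$. This is all the precision we need, for two reasons. First, the
boundary values are then corrected by a bounded harmonic function, which
Liouville's theorem forces to be asymptotically constant at the scale
$\de_i$. Second, the resulting constants need not be computed: they enter only
as bounded terms in an equation which we divide by a quantity of order
$\log\e_i$. Section \ref{sec2} contains these two observations. In Section
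\ref{sec3} they turn \eqref{P} into a compact perturbation of a problem
independent of $\e$, to which we apply Schauder's theorem. Only one linear
operator has to be inverted, and this is done in Section \ref{sec4} by
separation of variables.

\medskip\noindent Several ingredients are borrowed. The limiting profile and
the leading order relation between $\de_i$ and $\e_i$ are those of
\cite{OP,EFP}. The Fourier analysis of the linearized Liouville equation is
classical, see \cite{BP,DEM,OP} and, for annuli, \cite{Lin,NS}; we repeat it
for completeness. Kan \cite{Kan} used a limit equation to construct solutions
on annuli with a small hole. Treating the asymptotic behavior on cylindrical
ends as an unknown is a familiar device in gluing constructions, see
\cite{MP}. Apart from basic elliptic theory, we use without proof only the
Fredholm alternative and Schauder's theorem: a continuous map of a closed ball
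of a Banach space into a compact subset of that ball has a fixed point.

\section{The ansatz}\label{sec2}

\noindent From now on $\e$ is small and tends to $0$ as in \eqref{radii}. The
constants $C$ and the bounds $O(1)$ are independent of $\e$, of the point, and
of the parameter $z\in\B$ introduced below.

Let $\Cy=\R\times(\R/2\pi\mathbb Z)$ be the flat cylinder, with points
$\zeta=(t,\theta)$, and write $e^\zeta=e^t(\cos\theta,\sin\theta)$. Let $X$ be
the Hilbert space of functions on $\Cy$ with finite norm
$\|f\|=\|e^{|t|}f\|_{L^2(\Cy)}$. Notice that $\int_\Cy(1+|t|)|f|\le C\|f\|$
and that $(1+|t|)^2e^{-2|t|}\in X$. The function
$$\Gamma(\zeta)=-\frac1{4\pi}\log(2\cosh t-2\cos\theta)
=\frac t{4\pi}-\frac1{2\pi}\log|e^\zeta-(1,0)|$$
is a fundamental solution of $-\Delta$ on $\Cy$. Thus, for $f\in X$, the
convolution $\Gamma*f$ solves $-\Delta(\Gamma*f)=f$ and lies in
$H^2_{\rm loc}(\Cy)$.

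\begin{lemma}\label{pot}
If $f\in X$ and $a=\frac1{4\pi}\int_\Cy f$, then
$\big|\Gamma*f+a|t|\big|\le C\|f\|$ on $\Cy$. The functions $\Gamma*f$ with
$\|f\|\le1$ have a common modulus of continuity on $\Cy$. If
$f_n\rightharpoonup f$ in $X$, then $\Gamma*f_n\to\Gamma*f$ locally uniformly.
\end{lemma}

\begin{proof}
Write $\Gamma=-\frac{|t|}{4\pi}+R$. The function
$R=-\frac1{4\pi}\log(1-2e^{-|t|}\cos\theta+e^{-2|t|})$ has a logarithmic
singularity and decays exponentially, so $R\in L^2(\Cy)$. Hence
$$\big|\Gamma*f+a|t|\big|\le\frac1{4\pi}\int_\Cy
\big||t|-|t-t'|\big|\,|f(\zeta')|\,d\zeta'+\|R\|_{L^2}\|f\|_{L^2}\le C\|f\|,$$
$$|\Gamma*f(\zeta+\zeta')-\Gamma*f(\zeta)|\le\frac{|t'|}{4\pi}\|f\|_{L^1}
+\|R(\cdot+\zeta')-R\|_{L^2}\|f\|_{L^2}.$$
This proves the first two claims, as translations are continuous in $L^2$.
Each map $f\mapsto\Gamma*f(\zeta)$ is a bounded linear functional, so weak
convergence gives pointwise convergence. By equicontinuity it is locally
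uniform.
\end{proof}

\noindent Our unknown is a point $z=(f_i,b_i,c_i)_{i=1}^m$ of the Hilbert
space $Z=(X\times\R\times\R)^m$. We associate with it
$$v_i=\Gamma*f_i+b_it+c_i,\qquad a_i=\frac1{4\pi}\int_\Cy f_i,\qquad
p_i=a_i+b_i,\qquad q_i=a_i-b_i .$$
The model for $v_i$ is the following solution of Liouville's equation on
$\Cy$:
$$v_i^0=\log\frac{\al_i^2}{2\cosh^2(\al_it/2)},\qquad
-\Delta v_i^0=e^{v_i^0}=:f_i^0\in X,\qquad\int_\Cy f_i^0=4\pi\al_i .$$
By Lemma \ref{pot}, $v_i^0-\Gamma*f_i^0$ is bounded. Being harmonic, it is a
constant $c_i^0$, by Liouville's theorem applied to its periodic lift to
$\R^2$. So at the point $z^0=(f_i^0,0,c_i^0)_{i=1}^m$ we have $v_i=v_i^0$ and
$p_i=q_i=a_i=\al_i>2$. Fix a closed ball $\B\subset Z$ centered at $z^0$ on
which $p_i,q_i\ge(\al_i+2)/2>2$ for all $i$. For $z\in\B$, Lemma \ref{pot}
gives
\begin{equation}\label{v}
v_i=\min\{p_it,-q_it\}+O(1),\qquad\text{and so}\qquad e^{v_i}\le Ce^{-2|t|}.
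\end{equation}

We now move $v_i$ to the plane. Put $r_i=|x-\xi_i|$, and define $\de_i$ and
$W_i$ by
\begin{equation}\label{W}
\de_i^{\,p_i+q_i}=\e_i^{\,p_i-2},\qquad
W_i(x)=v_i(\zeta)-2\log r_i-q_i\log\de_i,\qquad x=\xi_i+\de_ie^\zeta .
\end{equation}
The exponent $(p_i-2)/(p_i+q_i)$ stays in a compact subset of $(0,1)$.
Therefore $\de_i\to0$ and $\e_i/\de_i\to0$, uniformly for $z\in\B$. Under this
change of variables $dx=r_i^2\,d\zeta$ and
$-\Delta W_i=r_i^{-2}f_i(\zeta)$ in $\R^2\setminus\{\xi_i\}$. The ansatz is
\begin{equation}\label{u}
u=\sum_{i=1}^m\frac{W_i}{s_i}+h,
\end{equation}
where $h$ is the harmonic function in $\Oe$ for which $u\in H^1_0(\Oe)$.

Fix $\eta>0$ so that the discs $\overline{B(\xi_i,\eta)}$ are disjoint and
contained in $\Om$, and let $A_i=B(\xi_i,\eta)\cap\Oe$. For each nonempty
$I_k$, fix a partition of $\Om$ into Borel sets $D_i\supset B(\xi_i,\eta)$,
$i\in I_k$, and let $\chi_i$ be the characteristic function of $D_i\cap\Oe$.
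Thus $\sum_{i\in I_k}\chi_i=1$ in $\Oe$. Finally, write
\begin{equation}\label{om}
K_ie^{s_iu}=e^{W_i+\omega_i},\qquad
\omega_i=\log K_i+s_ih+\sum_{j\ne i}\frac{s_i}{s_j}W_j .
\end{equation}

\begin{lemma}\label{shape}
For $z\in\B$ we have
\begin{equation}\label{tent}
W_i=\min\Big\{(p_i-2)\log\frac{r_i}{\e_i},\ (q_i+2)\log\frac1{r_i}\Big\}+O(1)
\qquad\text{in }\R^2\setminus\{\xi_i\},
\end{equation}
the two terms being equal at $r_i=\de_i$. Moreover $|h|\le C$ in $\Oe$,
$|\omega_i|\le C$ in $A_i$, and $\omega_i\le C$ in $D_i\cap\Oe$.
\end{lemma}

\begin{proof}
Inserting \eqref{v} and $t=\log(r_i/\de_i)$ into \eqref{W} gives \eqref{tent}.
Hence $W_j\ge-C$ in $\overline{\Oe}$, and $W_j\le C$ where $r_j=\e_j$ or
$r_j\ge\eta$. In particular every $W_j$ is bounded on $\partial\Oe$, and
$|h|\le C$ by the maximum principle. The bound in $A_i$ follows, since
$r_j\ge\eta$ there for $j\ne i$. For the last bound, let $x\in D_i\cap\Oe$ and
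$j\ne i$. If $s_j=s_i$, then $r_j\ge\eta$ and $W_j(x)\le C$. Otherwise
$s_i/s_j<0$ and $W_j(x)\ge-C$. In both cases $(s_i/s_j)W_j(x)\le C$.
\end{proof}

\noindent Let $x_i=\xi_i+(\de_i,0)\in A_i$ be the point corresponding to
$\zeta=0$. The density generated by $u$ in $D_i$, normalized at $x_i$ and read
on the cylinder, is
\begin{equation}\label{E}
E_i(\zeta)=\rho_i\,\big(r_i^2\chi_iK_ie^{s_iu}\big)(\xi_i+\de_ie^\zeta),
\qquad\text{where}\quad\rho_i=\de_i^{\,q_i}e^{-\omega_i(x_i)}.
\end{equation}
It is understood to be zero where $\chi_i=0$. We also set
$$\ell_i=\frac{q_i(p_i-2)}{a_i(\al_i-2)},$$
which lies between two positive constants on $\B$ and equals $1$ at $z^0$.

\begin{lemma}\label{lim}
As $\e\to0$, uniformly for $z\in\B$,
$$\|E_i-e^{v_i}\|\to0,\qquad\rho_i\to0,\qquad
\frac{\log\rho_i}{\log\rho_j}-\frac{\ell_i}{\ell_j}\to0
\quad\text{if $i,j\in I_1$ or $i,j\in I_2$}.$$
\end{lemma}

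\begin{proof}
By Lemma \ref{shape} and \eqref{W},
$$\log\rho_i=q_i\log\de_i+O(1)=\tfrac12\,\ell_i\,(\al_i-2)\log\e_i+O(1).$$
Together with \eqref{radii}, this gives the last two claims. Next, by
\eqref{W} and \eqref{om},
$$E_i=Q_ie^{v_i},\qquad Q_i(\zeta)=\chi_i(x)\,e^{\omega_i(x)-\omega_i(x_i)},
\qquad x=\xi_i+\de_ie^\zeta,$$
and $0\le Q_i\le C$ by Lemma \ref{shape}. In view of \eqref{v} and dominated
convergence, it suffices to show that $Q_i\to1$ pointwise along an arbitrary
sequence of pairs $(\e,z)$ with $\e\to0$ and $z\in\B$.

The sets $\{\zeta:\xi_i+\de_ie^\zeta\in A_i\}
=\{\log(\e_i/\de_i)<t<\log(\eta/\de_i)\}$ exhaust $\Cy$. On them $\chi_i=1$,
and the functions $h(\xi_i+\de_ie^\zeta)$ are harmonic and uniformly bounded.
Every subsequence of these functions has a further subsequence converging
locally uniformly to a bounded harmonic function on $\Cy$, that is, to a
constant. So $h(x)-h(x_i)\to0$ for each fixed $\zeta$.

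The other terms of $\omega_i$ are equicontinuous at $\xi_i$. This is clear for
$\log K_i$. For $W_j$, $j\ne i$, it follows from Lemma \ref{pot} and
\eqref{W}, because changing $\de_j$ only translates $v_j$ along $\Cy$ and adds
a constant. Since $x,x_i\to\xi_i$, we conclude that
$\omega_i(x)-\omega_i(x_i)\to0$.
\end{proof}

\section{The nonlinear problem and proof of the main result}\label{sec3}

\noindent For $i\in I_k$ write $I(i)=I_k$ and $i_*=\min I_k$. Define
$\F_\e,\F_0:\B\to Z$ by
\begin{align*}
\F_\e(z)&=\Big(f_i-E_i,\ \ \int_\Cy tf_i,\ \
\frac{\log\rho_i}{\log\rho_{i_*}}-1+\sum_{j\in I(i)}(a_j-\al_j)\Big)_{i=1}^m,\\
\F_0(z)&=\Big(f_i-e^{v_i},\ \ \int_\Cy tf_i,\ \
\frac{\ell_i}{\ell_{i_*}}-1+\sum_{j\in I(i)}(a_j-\al_j)\Big)_{i=1}^m.
\end{align*}
The middle component serves only to remove the translation invariance along
the cylinder. We have $\F_0(z^0)=0$ and, by Lemma \ref{lim},
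\begin{equation}\label{sigma}
\sigma_\e:=\sup_{z\in\B}\|\F_\e(z)-\F_0(z)\|\to0 .
\end{equation}

\begin{lemma}\label{solves}
If $\F_\e(z)=0$, then the function $u$ in \eqref{u} solves \eqref{P} in $\Oe$.
\end{lemma}

\begin{proof}
Let $I_k$ be nonempty. The third component for $i=i_*$ gives
$\sum_{j\in I_k}a_j=\sum_{j\in I_k}\al_j$. The third components for the other
$i\in I_k$ then show that all the $\rho_i$, $i\in I_k$, have the same value
$\mu_k$. If $I_k$ is empty, put $\mu_k=0$. Since $f_i=E_i$,
\begin{equation}\label{local}
-\Delta u=\sum_{i=1}^m\frac{\rho_i}{s_i}\,\chi_iK_ie^{s_iu}
=\mu_1V_1e^u-\frac{\mu_2}\tau V_2e^{-\tau u}\qquad\text{in }\Oe .
\end{equation}
Moreover $\rho_i\int_{\Oe}\chi_iK_ie^{s_iu}dx=\int_\Cy f_i=4\pi a_i$. Summing
over $I_1$ and over $I_2$, and using \eqref{H}, we find
$\mu_1\int_{\Oe}V_1e^u=\la_1$ and
$\mu_2\int_{\Oe}V_2e^{-\tau u}=\la_2\tau^2$. So \eqref{local} is the equation
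in \eqref{P}.
\end{proof}

\noindent The linearization of $\F_0$ at $z^0$ is the bounded operator on $Z$
given, for $\dot z=(\dot f_i,\dot b_i,\dot c_i)_{i=1}^m$, by
\begin{equation}\label{L}
\Lin\dot z=\Big(\dot f_i-f_i^0\psi_i,\ \ \int_\Cy t\dot f_i,\ \
\dot\ell_i-\dot\ell_{i_*}+\sum_{j\in I(i)}\dot a_j\Big)_{i=1}^m .
\end{equation}
Here $\psi_i=\Gamma*\dot f_i+\dot b_it+\dot c_i$,
$\dot a_i=\frac1{4\pi}\int_\Cy\dot f_i$, and $\dot\ell_i$ is the differential
of $\ell_i$ at $z^0$ applied to $\dot z$. The next statement is proved in
Section \ref{sec4}.

\begin{proposition}\label{linear}
The operator $\Lin:Z\to Z$ is invertible, and $\mathrm{Id}-\Lin$ is compact.
\end{proposition}

\noindent It allows us to solve the nonlinear problem.

\begin{proposition}\label{zero}
For $\e$ small, $\F_\e$ has a zero $z_\e\in\B$, and $z_\e\to z^0$ as $\e\to0$.
\end{proposition}

\noindent We need two elementary properties of $\F_0$ and $\F_\e$.

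\begin{lemma}\label{soft}
For $z\in\B$ we have $\|\F_0(z)-\Lin(z-z^0)\|\le C\|z-z^0\|^2$. For each fixed
small $\e$, the map $\mathrm{Id}-\F_\e$ is continuous on $\B$ and has compact
image.
\end{lemma}

\begin{proof}
The scalar components of $\F_0$ are linear, or are smooth functions of the
$a_j,b_j$. For the others, let $\psi_i=v_i-v_i^0$. Then
$|\psi_i|\le C(1+|t|)\|z-z^0\|$ by Lemma \ref{pot}, and by \eqref{v}
$$|e^{v_i}-f_i^0-f_i^0\psi_i|\le\max\{e^{v_i},e^{v_i^0}\}\,\psi_i^2
\le C(1+|t|)^2e^{-2|t|}\,\|z-z^0\|^2 .$$
This proves the first claim.

Since $\B$ is weakly sequentially compact, for the second claim it suffices to
show that $\mathrm{Id}-\F_\e$ maps weakly convergent sequences in $\B$ to
convergent ones. Along such a sequence the numbers
$a_i,b_i,c_i,\de_i,\int_\Cy tf_i$ converge. By Lemma \ref{pot} the $W_i$
converge uniformly on $\overline{\Oe}$, and by the maximum principle $h$
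converges uniformly too. Hence the $\rho_i$ converge, and the functions
$\rho_ir_i^2\chi_iK_ie^{s_iu}$ converge uniformly. Evaluated at
$\xi_i+e^\zeta$, these functions are supported in a fixed compact subset of
$\Cy$, and $E_i$ is obtained from them by translating $t$ by $\log\de_i$. As
translations are continuous in $L^2$, the $E_i$ converge in $X$. Each of these
limits is the corresponding quantity for the weak limit of the sequence.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{zero}]
The zeros of $\F_\e$ are the fixed points of
$$T_\e(z)=z-\Lin^{-1}\F_\e(z)
=\Lin^{-1}\big[(\Lin-\mathrm{Id})z+(z-\F_\e(z))\big].$$
By Proposition \ref{linear} and Lemma \ref{soft}, $T_\e$ is continuous on $\B$
with relatively compact image, and
$$\|T_\e(z)-z^0\|\le\|\Lin^{-1}\|\,\|\Lin(z-z^0)-\F_\e(z)\|
\le C_0\big(\|z-z^0\|^2+\sigma_\e\big)$$
with $C_0$ independent of $\e$. By \eqref{sigma}, for $\e$ small the ball
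$\{\|z-z^0\|\le2C_0\sigma_\e\}$ is contained in $\B$ and is mapped into itself
by $T_\e$. Schauder's theorem gives a fixed point in this ball.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $u_\e$ be the function \eqref{u} for $z=z_\e$. It solves \eqref{P} by
Lemma \ref{solves}.

By Lemma \ref{shape}, $u_\e$ is uniformly bounded away from the points
$\xi_i$, and $s_iu_\e=W_i+O(1)\ge-C$ in $A_i$. On the circle $r_i=\de_i$ we
have $s_iu_\e=(q_i+2)|\log\de_i|+O(1)\to+\infty$. This is (i).

Since $z_\e\to z^0$, we have $f_i\to f_i^0$ in $L^1(\Cy)$. So, for $\varphi$
bounded and continuous on $\R^2$,
$$\rho_i\int_{\Oe}\chi_iK_ie^{s_iu_\e}\varphi\,dx
=\int_\Cy f_i(\zeta)\,\varphi(\xi_i+\de_ie^\zeta)\,d\zeta
\to4\pi\al_i\,\varphi(\xi_i).$$
Summing over $I_1$ and over $I_2$ gives (ii).

Finally, let $\Om$ be smooth. By (i), \eqref{local} and $\rho_i\to0$, we have
$\Delta u_\e\to0$ uniformly away from the $\xi_i$. By elliptic estimates,
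every subsequence of $u_\e$ has a further subsequence converging locally
uniformly in $\overline\Om\setminus\{\xi_1,\dots,\xi_m\}$ to a harmonic
function $u_0$ which vanishes on $\partial\Om$. By \eqref{tent} and
$q_i\to\al_i$, the difference
$u_0-2\pi\sum_is_i^{-1}(\al_i+2)G(\cdot,\xi_i)$ is bounded. Its singularities
are therefore removable, and it is zero by the maximum principle. This proves
(iii).
\end{proof}

\section{The linear theory}\label{sec4}

\noindent The assumption $\al_i\notin2\N$ is used only in this section.

\begin{proof}[\bf Proof of Proposition \ref{linear}]
If $\dot z\rightharpoonup0$ along a sequence, then $\psi_i\to0$ pointwise and
$|f_i^0\psi_i|\le C(1+|t|)e^{-2|t|}$ by Lemma \ref{pot}, so $f_i^0\psi_i\to0$
in $X$. The other components of $\mathrm{Id}-\Lin$ are scalar. Hence
$\mathrm{Id}-\Lin$ is compact, and by the Fredholm alternative it remains to
show that $\Lin\dot z=0$ implies $\dot z=0$.

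Fix $i$ and put $\kappa=\al_i/2$, which is not an integer. By the first
component of \eqref{L} and Lemma \ref{pot}, $\psi_i$ is a solution, necessarily
smooth, of
\begin{equation}\label{psi}
\Delta\psi_i+\frac{2\kappa^2}{\cosh^2\kappa t}\,\psi_i=0\quad\text{on }\Cy,
\qquad\psi_i=-\dot a_i|t|+\dot b_it+O(1).
\end{equation}
For $n\ge0$, the coefficients of $\cos n\theta$ and $\sin n\theta$ in the
Fourier series of $\psi_i$ grow at most linearly and solve
$$y''-n^2y+\frac{2\kappa^2}{\cosh^2\kappa t}\,y=0 .$$
For $n\ge1$ this equation has the solutions
$y_n(t)=e^{nt}(n-\kappa\tanh\kappa t)$ and $y_n(-t)$. Since $n\ne\kappa$, the
function $y_n$ grows exponentially at $+\infty$, and it decays at $-\infty$.
So these two solutions form a basis, and no nontrivial combination of them
grows at most linearly. Thus $\psi_i$ depends only on $t$, and solving the
equation for $n=0$ gives
$$\psi_i=\beta_i\tanh\kappa t+\gamma_i\,(1-\kappa t\tanh\kappa t)$$
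for some constants $\beta_i,\gamma_i$. As $f_i^0$ is even, the second
component of \eqref{L} reads
$$0=\int_\Cy tf_i^0\psi_i=\beta_i\int_\Cy f_i^0\,t\tanh\kappa t,$$
whence $\beta_i=0$. Comparing with \eqref{psi} as $t\to\pm\infty$, we get
$\dot b_i=0$ and $\dot a_i=\kappa\gamma_i$.

When $b_i=0$ we have $\ell_i=(a_i-2)/(\al_i-2)$, and therefore
$\dot\ell_i=\dot a_i/(\al_i-2)$. For each nonempty $I_k$, the third components
of \eqref{L} now say that
$$\sum_{i\in I_k}\dot a_i=0\qquad\text{and}\qquad
\frac{\dot a_i}{\al_i-2}\ \text{ is the same for all }i\in I_k .$$
Since $\al_i>2$, all the $\dot a_i$ vanish. So $\gamma_i=0$ and $\psi_i=0$.
Then $\dot f_i=f_i^0\psi_i=0$, and finally $\dot c_i=0$. Hence $\dot z=0$.
\end{proof}

\end{document}
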